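\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newcommand{\subsec}[1]{\setcounter{subsection}{\value{equation}}%
\subsection{#1}\setcounter{equation}{\value{subsection}}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
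\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Nm}{\mathcal N}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Cm}{\mathcal C}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Commutators in real semisimple groups]
{Commutators in real semisimple\\ Lie groups and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real semisimple group, commutator, Ore conjecture,
Kac labeling, Gauss decomposition}
\subjclass{22E46, 20G20, 20F12, 17B20}

\begin{document}

\begin{abstract}
Let $G$ be a connected real semisimple Lie group. We determine which elements
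of $G$ are commutators. All elements are commutators if and only if all central
elements are, and this condition can be read off from the Kac labeling and the
fundamental group of $G$. In particular, the analogues of the conjectures of Ore
and Thompson hold for all connected simple real Lie groups with trivial center.
We also prove that the bracket of a real simple Lie algebra fails to be
surjective exactly when the algebra is Hermitian of non-tube type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Throughout, $\fg=\fk\oplus\fp$ is a real semisimple Lie algebra with a Cartan
decomposition, and $G$ is a connected Lie group with Lie algebra $\fg$.
The group $G$ need not be linear, and its center $Z(G)$ may be infinite.
We write $K$ for the connected subgroup with Lie algebra $\fk$. It contains
$Z(G)$, and $[K,K]$ is compact. A \emph{commutator} is an element
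$xyx^{-1}y^{-1}$ with $x,y\in G$.

\subsec{}
Ore conjectured that a finite nonabelian simple group consists of commutators.
This was proved in \cite{LOST}. A stronger conjecture of J.\,G.~Thompson asks
for a conjugacy class whose square is the whole group.

For Lie groups, Got\^o \cite{Goto} proved that every element of $G$ is a
commutator when $G$ is compact, and Pasiencier and Wang \cite{PW} did so when
$G$ is complex. Real groups behave differently: $-1$ is not a commutator in
$\SL_2(\R)$; see \cite{Thompson}. The problem for general real groups, and in
particular the real analogue of Ore's conjecture, goes back to Djokovi\'c
\cite{Dj}, who solved it under additional assumptions on $G$. For split
algebraic groups, the noncentral elements are commutators by work of Ellers and
Gordeev \cite{EG}. Paupert and Will \cite{PaW} showed that $\mathrm{PU}(2,1)$
consists of commutators. See \cite{GKP} for a survey of word equations in real
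groups. As far as we know, the general case has remained open. We prove:

\begin{theorem}\label{t:Ore}
Every element of $G$ is a commutator if and only if $Z(G)\subseteq[K,K]$.
In particular, this holds if $Z(G)=\{1\}$, and also if $\fk$ is semisimple.
\end{theorem}

\begin{theorem}\label{t:Thompson}
If $Z(G)=\{1\}$, then $G$ has a conjugacy class $C$ such that $C=C^{-1}$ and
$C\cdot C=G$.
\end{theorem}

\subsec{}
Both results come from a description of the set of all commutators. An element
of $G$ is a commutator if and only if one of its lifts to the universal cover
is. The universal cover is a product of groups with simple Lie algebras, so it
suffices to treat these.

A simple algebra $\fg$ is called \emph{Hermitian} if $\fk$ is not semisimple.
It is then \emph{of tube type} if its restricted root system is reduced.
The Hermitian algebras of non-tube type are $\fsu(p,q)$ with $p>q\ge1$,
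$\fso^*(4r+2)$ with $r\ge 1$, and $\mathfrak e_{6(-14)}$.

\begin{construction}\label{c:rho}
Let $\fg$ be Hermitian and $G$ simply connected. Choose an Iwasawa
decomposition $G=KAN$, and let $\Nm=(\Nm\cap K)A$ be the normalizer of $A$.
By the Bruhat decomposition, every $g\in G$ lies in $Nn_gN$ for a unique
$n_g\in\Nm$. Let $k(g)$ be the number of positive restricted roots of maximal
length that $n_g$ makes negative.

Up to a scalar, there is a unique nonzero continuous homomorphism
$\rho\colon K\to\R$. Its kernel is $[K,K]$. A longest restricted root defines a
homomorphism $\wt{\SL}_2(\R)\to G$, and we normalize $\rho$, up to sign, by
requiring that it take the value $\pm1$ on the image of
$\exp\frac\pi2\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
This is possible by Lemma~\ref{l:rank1}. We extend $\rho$ from $\Nm\cap K$ to a
homomorphism $\Nm\to\R$ that vanishes on $A$.
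\end{construction}

\begin{theorem}\label{t:main}
Let $\fg$ be simple and $G$ simply connected.
\begin{enumerate}
\item[\rm(i)] If $\fg$ is not Hermitian, then every element of $G$ is a
commutator.
\item[\rm(ii)] If $\fg$ is Hermitian, then an element of $G$ is a commutator if
and only if it has a conjugate $g$ with $|\rho(n_g)|\le k(g)$.
\end{enumerate}
\end{theorem}

For $\wt{\SL}_2(\R)$, this is the classical criterion that goes back to Wood
\cite{Wood} and to Eisenbud, Hirsch, and Neumann \cite{EHN}. For general
Hermitian groups, the Milnor--Wood inequality of Burger, Iozzi, and Wienhard
\cite{BIW} gives a necessary condition in terms of rotation numbers. It is not
sufficient: in the non-tube case, every neighborhood of $1$ contains elements
that are not commutators (Subsection~\ref{ss:circle}).

\subsec{}
K.\,H.~Hofmann asked whether every element of a real semisimple Lie algebra is
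a single bracket $[X,Y]$. Akhiezer \cite{Ak} proved this for all simple algebras
except $\fsu(p,q)$ ($p$ or $q>1$), $\fso(p,p+2)$ ($p$ odd or $p=2$),
$\fso^*(4r+2)$, and $\mathfrak e_{6(-14)}$. We settle the remaining cases.
The answer to the question is negative in general.

\begin{theorem}\label{t:Lie}
The bracket $\fg\times\fg\to\fg$ is surjective if and only if no simple ideal of
$\fg$ is Hermitian of non-tube type.
\end{theorem}

\subsec{}
Our argument resembles in part the one by which Borovoi and Timashev \cite{BT2} computed the Galois
cohomology and the component group of a real reductive group. One passes to the
universal cover, moves the nonabelian question into a torus, and reads the
relevant quotients of cocharacter lattices from the Kac labeling of the real
form. Here the role of the torus is played by a minimal Levi subgroup modulo its
compact semisimple part. The Kac labeling controls the two places where the
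center matters: the nonlinear double covers, and the translation of $\rho$ by
central elements.

The proof rests on two ideas. Obtaining commutators from a Gauss
decomposition with prescribed middle term is the method of Ellers and Gordeev
\cite{EG} for Chevalley groups; see also \cite{CEG}. The function
$g\mapsto\rho(n_g)$ is a form of the Maslov index; compare \cite{CK} for the
tube case.

The article is arranged as follows. Sections \ref{s:Kac} and \ref{s:rank1}
contain the lattice computations and the computations in real rank one.
In Section \ref{s:obstruction} we show that the inequality of Theorem
\ref{t:main} is necessary, and in Section \ref{s:Gauss} that it is sufficient.
Theorems \ref{t:Ore} and \ref{t:Thompson} are deduced in Section \ref{s:Ore},
and Theorem \ref{t:Lie} is proved in Section \ref{s:Lie}.
Section \ref{s:examples} contains examples. Appendix \ref{s:Goto} recalls
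Got\^o's argument in the form that we need.

\subsec{Notation and conventions}
\begin{itemize}
\item $\theta$ is the Cartan involution and $b$ is minus the Killing form.
Thus $b(\theta X,X)>0$ for $X\ne0$.
\item $\fa\subseteq\fp$ is a maximal abelian subspace, $r=\dim\fa$, and
$A=\exp\fa$.
\item $\fg_\lambda$ are the restricted root spaces, $\Delta$ is the set of
simple restricted roots, and $N=\exp\fn$, $N^-=\exp\fn^-$ are the corresponding
opposite nilpotent subgroups.
\item $M$ is the centralizer of $A$ in $K$, $L=MA$, and $W=\Nm/L$ is the
restricted Weyl group, with length function $\ell$. The Lie algebras of $M$ and
$L$ are $\fm$ and $\fl$.
\item $M^\sss$ is the compact connected subgroup with Lie algebra
$\fm^\sss=[\fm,\fm]$. It is normal in $\Nm$.
\item Boldface letters denote algebraic groups over $\R$, and $H^0$ is the
identity component of a Lie group $H$.
\end{itemize}
We use the standard structure theory as in \cite{Helgason}, \cite{Knapp}, and
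\cite{OV}. The Iwasawa and Bruhat decompositions of $G$ are the preimages of
those of $\Ad G$, so they are valid also when $Z(G)$ is infinite.

\section{Kac labelings and the fundamental group}\label{s:Kac}

\subsec{}\label{ss:pi1}
Let $\GG$ be a connected semisimple $\R$-group with Lie algebra $\fg$.
A Cartan subalgebra of $\fk$ determines a maximal compact torus of $\GG$.
As in \cite{BT2}, let $X_0^\vee$ be its cocharacter lattice, and let
$Q_0^\vee\subseteq X_0^\vee\subseteq P_0^\vee$ be the same lattices for the
simply connected group $\GG^\ssc$ and for the adjoint group.
Let $Q_\fk^\vee$ be the coroot lattice of $\fk$. Since $\GG(\R)^0$ retracts onto
its maximal compact subgroup,
\[\pi_1\big(\GG(\R)^0\big)=X_0^\vee/Q_\fk^\vee .\]
Hence, if the Lie group $G$ is simply connected, then
\[Z(G)=P_0^\vee/Q_\fk^\vee,\qquad
\Pi:=\ker\big[G\to\GG^\ssc(\R)\big]=Q_0^\vee/Q_\fk^\vee .\]

\subsec{}\label{ss:Kac}
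Assume that $\fg$ is absolutely simple. It is then described by a
\emph{Kac labeling} of an affine Dynkin diagram $\wt D$, possibly twisted.
This is a family of nonnegative integers $q_\beta$, $\beta\in\wt D$, with
$\sum m_\beta q_\beta=2$; see \cite{BT1} or \cite[Chapter 5, \S1]{OV}.
The vertices with $q_\beta=0$ form a base of the root system of $\fk$.
The coroots of all the vertices generate $Q_0^\vee$, subject to a single
relation $\sum m_\beta^\vee\beta^\vee=0$ with coprime positive coefficients.

The support of $q$ consists of one or two vertices, and it has two exactly when
$\fg$ is Hermitian. In that case $\wt D$ is untwisted and both vertices have
$m_\beta=1$. We may take one of them to be the lowest root. The other is then a
simple root, and we denote its fundamental weight by $\omega$.

\begin{lemma}\label{l:Kac}
Let $\fg$ be simple and $G$ simply connected.
\begin{enumerate}
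\item[\rm(i)] If $\fg$ is not Hermitian, then $\#\Pi\le2$.
\item[\rm(ii)] If $\fg$ is Hermitian, then $\rho|_{Z(G)}$ is a nonzero multiple
of $\langle\omega,\cdot\,\rangle$. The group $\Pi$ is infinite cyclic, and
$\rho$ is injective on it.
\item[\rm(iii)] If $\fg$ is Hermitian of non-tube type, then
$\rho(Z(G))\ne\rho(\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\fg$ is complex, then $\Pi=\{1\}$. Otherwise $q$ is supported at one
vertex $\beta$, and by \ref{ss:pi1} and \ref{ss:Kac} the group $\Pi$ is cyclic
of order $m_\beta^\vee$. On an untwisted diagram,
$m_\beta^\vee\le m_\beta\le 2$. On the twisted diagrams
$\mathsf A^{(2)}_{n}$, $\mathsf D^{(2)}_{n}$, $\mathsf E^{(2)}_6$, inspection
shows that the vertices that can support a Kac labeling have
$m_\beta^\vee\le2$ as well.

(ii) Both $d\rho$ and $\omega$ are nonzero linear forms on the Cartan subalgebra
of $\fk$ that vanish on the coroots of $\fk$, and these coroots span a
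hyperplane. The lattice $Q_\fk^\vee$ is spanned by all simple coroots of $\fg$
but one, so $\omega$ maps $\Pi$ isomorphically onto $\Z$.

(iii) The algebra $\fg\otimes\C$ is of type $\mathsf A$, $\mathsf D$, or
$\mathsf E_6$. In these types the fundamental weight of a vertex with
$m_\beta=1$ is minuscule, so it is not in the root lattice. Thus
$\langle\omega,P_0^\vee\rangle\ne\Z$.
\end{proof}

\section{Subgroups of real rank one}\label{s:rank1}

In Sections \ref{s:rank1}--\ref{s:Gauss} the algebra $\fg$ is simple and
noncompact, and $G$ is simply connected. If $\fg$ is not Hermitian, we set
$\rho=0$ and $k=0$.

\subsec{}\label{ss:sl2}
Let $\lambda$ be a restricted root. Call $e\in\fg_\lambda$ \emph{normalized} if
$(e,\lambda^\vee,-\theta e)$ is an $\fsl_2$-triple. Then
\[s(e)=\exp\tfrac\pi2(e+\theta e)\in\Nm\cap K\]
represents the reflection $s_\lambda$. The element $s(e)^2\in M$ acts trivially
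on $\fl$ and by $(-1)^{\langle\mu,\lambda^\vee\rangle}$ on $\fg_\mu$, and
$s(e)^4\in\Pi$. For $|t|<\pi$ we have
\begin{equation}\label{e:rotation}
\exp t(e+\theta e)=\exp\big(\tan\tfrac t2\cdot e\big)\,
\exp(\sin t\cdot\theta e)\,\exp\big(\tan\tfrac t2\cdot e\big).
\end{equation}
This is a matrix identity in $\SL_2(\R)$, and it lifts to the universal cover
by continuity.

\subsec{}\label{ss:Galpha}
For $\alpha\in\Delta$, let $\fg^\alpha$ be the subalgebra generated by
$\fg_{\pm\alpha}$ and $\fg_{\pm2\alpha}$. It is simple of real rank one.
Let $G^\alpha\subseteq G$ be the corresponding connected subgroup, and let
$L^\alpha$, $A^\alpha$, $N^\alpha$, $N^{-\alpha}$ be its intersections with
$L$, $A$, $N$, $N^-$. The group $L$ normalizes $G^\alpha$. Therefore $L^\alpha$
is normal in $L$, and
\begin{equation}\label{e:triangular}
n^{-1}ln\in l\,(L^\alpha\cap\ker\rho)\qquad
\text{for } n\in G^\alpha\cap\Nm,\ l\in L.
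\end{equation}
For $1\ne u\in N^{-\alpha}$, the element $n_u$ lies in $G^\alpha$ and represents
$s_\alpha$, and $u\in N^\alpha n_uN^\alpha$. It is the element $m(u)$ of Bruhat
and Tits \cite[6.1]{BrT}. We put
\[\Mm_\alpha=\{n_u\mid 1\ne u\in N^{-\alpha}\}.\]

Put $\bar\fl=\fl/\fm^\sss$, and let $\bar\fl^\alpha$ be the image of
$\fl\cap\fg^\alpha$ in $\bar\fl$. The coroots of the white vertices of the
Satake diagram form a basis of $\bar\fl\otimes\C$, and those lying over $\alpha$
span $\bar\fl^\alpha\otimes\C$. Hence
\begin{equation}\label{e:lbar}
\bar\fl=\bigoplus_{\alpha\in\Delta}\bar\fl^\alpha .
\end{equation}
Here $\dim\bar\fl^\alpha=2$ if $\fg^\alpha$ is $\fsl_2(\C)$ or $\fsu(n,1)$ with
$n\ge2$, and $\dim\bar\fl^\alpha=1$ otherwise.

\begin{lemma}[well-known]\label{l:L}
$L=M^\sss\prod_{\alpha\in\Delta}L^\alpha$.
\end{lemma}

\begin{proof}
The right-hand side $L^*$ is a normal subgroup of $L$, and it is open by
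\eqref{e:lbar}. The set
\[\Omega_\alpha=N^-LN\cup N^-s_\alpha LN\]
is open in $G$. It is the direct product of the Levi subgroup $G^\alpha L$ and
the nilpotent radicals of two opposite parabolic subgroups. The homomorphism
$G^\alpha L\to L/L^\alpha\to L/L^*$ therefore gives a locally constant map
$\Omega_\alpha\to L/L^*$, which sends $vlu\in N^-LN$ to $lL^*$.
These maps glue to a locally constant surjection
$\bigcup_\alpha\Omega_\alpha\to L/L^*$. The complement of
$\bigcup_\alpha\Omega_\alpha$ is the union of the submanifolds $N^-wLN$ with
$\ell(w)\ge2$, each of codimension at least $2$. So
$\bigcup_\alpha\Omega_\alpha$ is connected, and $L=L^*$.
\end{proof}

\subsec{}\label{ss:special}
The algebra $\fg$ is Hermitian if and only if its restricted root system is of
type $\mathsf C_r$ or $\mathsf{BC}_r$ ($r\ge1$) and the longest roots have
multiplicity one; see \cite{Moore} and \cite[Table~9]{OV}. In this case exactly
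one simple root $\sigma$ is proportional to a longest root. We call it
\emph{special}. We have $\fg^\sigma\simeq\fsu(n,1)$, with $n=1$ exactly in the
tube case. All other simple roots, and all simple roots of a non-Hermitian
algebra, are called \emph{ordinary}. If $\alpha$ is ordinary, then $\fg^\alpha$
is not $\fsu(n,1)$ with $n\ge2$.

The number $k(g)$ depends only on the image $w$ of $n_g$ in $W$, and we also
denote it by $k(w)$. It is the number of occurrences of $s_\sigma$ in any
reduced word for $w$. Moreover, $k(w)\le r$.

Let $E\subseteq\Pi$ be the subgroup generated by the elements $s(e)^4$, where
$e\in\fg_\alpha$ is normalized, $\alpha$ is ordinary, and
$\fg^\alpha\simeq\fsl_2(\R)$.

\begin{lemma}\label{l:E}
For such $e$ we have $\rho(s(e))=0$. Every element of $E$ has the form
$yxy^{-1}x^{-1}$, where $x,y\in M$ centralize $M^\sss$.
\end{lemma}

\begin{proof}
The root $\alpha$ has multiplicity one and is ordinary, so it is not a long root
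of a system of type $\mathsf C_r$. Hence
$\langle\alpha,\lambda^\vee\rangle$ is odd for some restricted root $\lambda$.
Take a normalized $e'\in\fg_\lambda$ and put $y=s(e')^2$, $x=s(e)^2$. Then
$y\,s(e)\,y^{-1}=s(e)^{-1}$. It follows that $\rho(s(e))=0$, that the central
element $s(e)^4$ has order at most $2$, and that $s(e)^4=yxy^{-1}x^{-1}$.
By Lemma \ref{l:Kac}, the group $\Pi$ has at most one element of order $2$.
So every element of $E$ is either $1$ or one of the generators $s(e)^4$.
\end{proof}

Put
\[R=M^\sss E,\qquad L_1=L\cap\ker\rho,\qquad L_1^\alpha=L^\alpha\cap\ker\rho.\]
The group $R$ is normal in $\Nm$ and is contained in $L_1$.

\begin{lemma}\label{l:rank1}\leavevmode
\begin{enumerate}
\item[\rm(i)] For every $\alpha\in\Delta$ we have
$\Mm_\alpha L_1^\alpha\subseteq\Mm_\alpha R$.
\item[\rm(ii)] If $\alpha$ is ordinary, then $\rho$ vanishes on
$G^\alpha\cap\Nm$.
\item[\rm(iii)] If $\fg$ is Hermitian, then $\rho$ can be normalized as in
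Construction \ref{c:rho}. In the tube case we then have
$\rho(\Mm_\sigma)=\{-1,1\}$ and $\rho(L)=2\Z$. In the non-tube case
$\rho(\Mm_\sigma)=[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Mm_\alpha$ is stable under conjugation by $A^\alpha$, and
$ama^{-1}=ma^{-2}$ for $a\in A^\alpha$, $m\in\Mm_\alpha$. Thus
$\Mm_\alpha A^\alpha=\Mm_\alpha$, and (i) holds whenever
$L_1^\alpha\subseteq A^\alpha R$.

If $\fg^\alpha\simeq\fsl_2(\R)$, write $s=s(e)$ for a normalized
$e\in\fg_\alpha$. Then $L^\alpha=\langle s^2\rangle A^\alpha$, and
\eqref{e:rotation} with $t=\pm\pi/2$ shows that
$\Mm_\alpha=\{s,s^{-1}\}A^\alpha$.

Let $\alpha$ be ordinary. If $\fg^\alpha\simeq\fsl_2(\R)$, then (i) holds
because $s^4\in E$, and (ii) follows from Lemma \ref{l:E}. In all other cases
$\fk\cap\fg^\alpha$ is semisimple, which gives (ii). In $\SL_2(\C)$ the set
$\Mm_\alpha$ consists of all antidiagonal matrices, which gives (i).
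For $\fso(n,1)$ with $n\ge4$, for $\fsp(n,1)$, and for $\mathfrak f_{4(-20)}$,
the group $M\cap G^\alpha$ is connected and semisimple. Thus
$L^\alpha\subseteq A^\alpha M^\sss$, and (i) holds again.

Now consider the special root $\sigma$, with $\fg^\sigma\simeq\fsu(n,1)$.
By Lemma \ref{l:Kac}(ii), $\rho$ is nonzero on $\Pi\subseteq L$. By (ii) and
Lemma \ref{l:L}, we get $\rho(L^\sigma)=\rho(L)\neq0$.

If $n=1$, this means that $\rho(s)\ne0$. We normalize $\rho(s)=\pm1$.
Then $L_1^\sigma=A^\sigma$, and (i) and (iii) follow.

Let $n\ge2$. We compute in the universal cover $H$ of $\SU(n,1)$, which maps
onto $G^\sigma$, and we mark its subgroups by the subscript $H$.
Put $s=s(e)$ with $e\in\fg_{2\sigma}$ normalized. Then $s^4$ generates
$\pi_1\SU(n,1)\simeq\Z$. The group $M_H$ is connected, because
$K_H/M_H=S^{2n-1}$, and $M_H/M_H^\sss\simeq\R$. So the nonzero homomorphism
$\rho\colon M_H\to\R$ has kernel $M_H^\sss$. This proves (i) and shows that
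$\rho(s)\ne0$. We normalize $\rho(s)=\pm1$.

Realize $\SU(n,1)$ by the form
$z_0\bar z_n+z_n\bar z_0+\sum_{0<j<n}|z_j|^2$, with $N_H^-$ lower triangular.
An element $u\in N_H^-$ is determined by its first column $(1,v,\xi)$, where
$v\in\C^{n-1}$ and $2\operatorname{Re}\xi=-|v|^2$. For $u\ne1$ we have
$\xi\ne0$, and the first column of the matrix of $n_u$ is $(0,0,\xi)$.
On the connected set $N_H^-\smallsetminus\{1\}$, the function $\arg\xi$ has a
continuous branch with image $[\pi/2,3\pi/2]$.

The space $(\Nm_H\smallsetminus L_H)/M_H^\sss A_H$ is a principal homogeneous
space of $M_H/M_H^\sss\simeq\R$. Both $\rho$ and the argument of the lower left
matrix entry, lifted to $\R$, are affine coordinates on it. Hence $\rho(n_u)$ is
an affine function of the above branch of $\arg\xi$. So $\rho(\Mm_\sigma)$ is a
closed interval whose endpoints are the values taken for $v=0$, that is, for
$u\in\exp\fg_{-2\sigma}$. For these $u$, the elements $n_u$ fill
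$\{s,s^{-1}\}A_H$ by \eqref{e:rotation}. Thus the interval is $[-1,1]$.
\end{proof}

\section{An obstruction to being a commutator}\label{s:obstruction}

\begin{definition}
For $g\in G$ we put $f(g)=\rho(n_g)-k(g)$. We denote
\[D=\big\{g\in G\ \big|\ |\rho(n_g)|\le k(g)\big\}
   =\big\{g\in G\ \big|\ f(g)\le0,\ f(g^{-1})\le0\big\}.\]
\end{definition}

If $\fg$ is not Hermitian, then $D=G$. In the rest of this section $\fg$ is
Hermitian. The function $f$ is continuous on each Bruhat cell, and hence it is a
Borel function. It is invariant under $N\times N$ and satisfies
$f(gl)=f(g)+\rho(l)$ for $l\in L$. Furthermore,
\begin{equation}\label{e:inverse}
f(g)+f(g^{-1})=-2k(g)\in[-2r,0].
\end{equation}
The set $P_\sigma=\{g\mid k(g)=0\}$ is the standard maximal parabolic subgroup
corresponding to $\Delta\smallsetminus\{\sigma\}$.

\begin{proposition}\label{p:super}
$f(gh)\ge f(g)+f(h)$ for all $g,h\in G$.
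\end{proposition}

\begin{proof}
Using a reduced word, write $n_h=n_1\cdots n_p\,l$, where $l\in L$ and each
$n_j\in G^{\alpha_j}\cap\Nm$ represents a simple reflection. Then
$f(h)=\sum f(n_j)+\rho(l)$. So it suffices to treat the case where
$h=n\in G^\alpha\cap\Nm$ represents $s_\alpha$.

We have $N=N^\alpha U$, where $U$ is normalized by $n$. Hence
$f(gn)=f(n_gun)$ for some $u\in N^\alpha$. Let $w\in W$ be the image of $n_g$.
If $u=1$ or $w\alpha>0$, then $f(n_gun)=f(n_gn)\ge f(g)+f(n)$, because
$k(ws_\alpha)\le k(w)+k(s_\alpha)$.

Suppose that $u\ne1$ and $w\alpha<0$. Then $n^{-1}un\in N^\alpha mN^\alpha$ with
$m\in\Mm_\alpha$. Since $ws_\alpha\alpha>0$, we get $n_gun\in N\,n_gnm\,N$.
The element $n_gnm$ represents $w$, and $\rho(m)\ge-k(s_\alpha)$ by Lemma
\ref{l:rank1}. Therefore
\[f(n_gun)=f(g)+\rho(n)+\rho(m)\ge f(g)+f(n).\qedhere\]
\end{proof}

\begin{corollary}\label{c:f}\leavevmode
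\begin{enumerate}
\item[\rm(i)] $f(gp)=f(pg)=f(g)+f(p)$ for $g\in G$, $p\in P_\sigma$.
In particular, $f$ is invariant under conjugation by $P_\sigma$.
\item[\rm(ii)] If $g\in P_\sigma\cap D$, then all conjugates of $g$ lie in $D$.
\item[\rm(iii)] $f(vlu)\le\rho(l)$ for $v\in N^-$, $l\in L$, $u\in N$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \eqref{e:inverse} we have $f(p^{-1})=-f(p)$. Hence
$f(g)\ge f(gp)-f(p)\ge f(g)$, and similarly for $pg$.

(ii) Here $f(g)=0$, so $f(h)+f(h^{-1}gh)\le f(gh)=f(h)$ by (i). The same applies
to $g^{-1}$.

(iii) Let $n_0\in\Nm$ represent the longest element of $W$. Then
$vn_0\in n_0N$. Hence $f(v)+f(n_0)\le f(vn_0)=f(n_0)$, that is, $f(v)\le0$.
\end{proof}

\begin{proposition}\label{p:necessary}
The conjugacy class of a commutator meets $D$.
\end{proposition}

\begin{proof}
Let $g$ be a commutator whose class does not meet $D$. The class is then
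contained in $D_+\cup D_+^{-1}$, where $D_+=\{h\mid f(h)>0\}$.

We claim that the closure of $D_+$ does not meet $D_+^{-1}$. Suppose that
$h_j\in D_+$ converge to $h$, where $f(h^{-1})=\delta>0$. Then
$f(h^{-1}h_j)>\delta$ by Proposition \ref{p:super}. But $h^{-1}h_j\to1$, so for
large $j$ this element lies in $N^-l_jN$ with $l_j\in L$, $l_j\to1$.
This contradicts Corollary \ref{c:f}(iii). By inversion, the closure of
$D_+^{-1}$ does not meet $D_+$ either. The class of $g$ is connected, so it lies
in one of the two sets. Replacing $g$ by the commutator $g^{-1}$ if necessary,
we may assume that it lies in $D_+$.

Write $g=yxy^{-1}x^{-1}$. For every $p\ge1$ we have
\[yx^py^{-1}=(gx)^p=g\cdot xgx^{-1}\cdots x^{p-1}gx^{1-p}\cdot x^p .\]
Proposition \ref{p:super} and \eqref{e:inverse} give
\[f(x^p)\ \ge\ f(y^{-1})+f(yx^py^{-1})+f(y)\ \ge\
-2r+\sum_{j=0}^{p-1}f(x^jgx^{-j})+f(x^p).\]
Thus $\sum_{j<p}f(x^jgx^{-j})\le2r$. The same holds after conjugating $g,x,y$
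simultaneously.

By Corollary \ref{c:f}(i), the formula $F(hP_\sigma)=f(h^{-1}gh)$ defines a
Borel function on the compact space $G/P_\sigma$. It is strictly positive, and
we have shown that $\sum_{j<p}F(x^{-j}\eta)\le2r$ for all $\eta\in G/P_\sigma$.
Let $\nu$ be an $x$-invariant probability measure on $G/P_\sigma$; it exists by
the Krylov--Bogolyubov theorem. Integrating, we obtain
$0<p\int F\,d\nu\le2r$ for all $p$, which is absurd.
\end{proof}

\section{Gauss decomposition}\label{s:Gauss}

For $\alpha\in\Delta$, let $P_\alpha$ be the standard maximal parabolic subgroup
corresponding to $\Delta\smallsetminus\{\alpha\}$. We say that $w\in W$ has
\emph{full support} if every simple reflection occurs in a reduced word for $w$.
The image of $n_g$ has full support if and only if $g$ lies in no $P_\alpha$.

\begin{lemma}\label{l:support}
A noncentral element $g\in D$ has a conjugate that lies in $D$ and in no
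$P_\alpha$.
\end{lemma}

\begin{proof}
Let $H\subseteq G$ be a connected closed subgroup. The set of $h\in H$ with
$hgh^{-1}\in P_\alpha$ is closed and analytic, so it is either all of $H$ or
nowhere dense. Therefore it suffices to find $H$ such that the $H$-class of $g$
is contained in $D$, but not in any one $P_\alpha$.

The $G$-class of $g$ is not contained in $P_\alpha$, because a proper closed
normal subgroup of $G$ is central. So we can take $H=G$ if $\fg$ is not
Hermitian. By Corollary \ref{c:f}(ii), we can also take $H=G$ if $\fg$ is
Hermitian and $g\in P_\sigma$.

Let $\fg$ be Hermitian and $g\notin P_\sigma$. Take $H=P_\sigma^0$.
The $H$-class of $g$ lies in $D$ by Corollary \ref{c:f}(i). Suppose that it lies
in $P_\alpha$, and let $\mathfrak u\subseteq\fn$ be the Lie algebra of the
nilpotent radical of $P_\alpha$. Then $g$ preserves $\Ad(h)\mathfrak u$ for all
$h\in H$. The sum of these spaces is a nonzero subspace of the Lie algebra of
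$P_\sigma$, and it is stable under $g$ and under $P_\sigma=LH$. Since $P_\sigma$
is a maximal subgroup of $G$, this subspace is a proper nonzero ideal of $\fg$,
a contradiction.
\end{proof}

\begin{lemma}\label{l:product}
Let $w=s_{\alpha_1}\cdots s_{\alpha_p}$ be a reduced word of full support.
Every $n\in\Nm$ that represents $w$ and satisfies $|\rho(n)|\le k(w)$ belongs to
the set $S=\Mm_{\alpha_1}\cdots\Mm_{\alpha_p}R$.
\end{lemma}

\begin{proof}
We first show that $SL_1=S$. Put $w_j=s_{\alpha_{j+1}}\cdots s_{\alpha_p}$ and
$H_j=w_j^{-1}L_1^{\alpha_j}w_j$. This is a well-defined normal subgroup of $L$,
because $L_1^{\alpha_j}$ is normal in $L$. Multiplying $m_1\cdots m_p$, where
$m_i\in\Mm_{\alpha_i}$, on the right by an element of $H_j$ amounts to
multiplying $m_j$ on the right by an element of $L_1^{\alpha_j}$.
Hence $SH_j=S$ by Lemma \ref{l:rank1}(i).

By \eqref{e:triangular}, the groups $H_j$ and $L_1^{\alpha_j}$ coincide modulo
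$\prod_{i>j}L_1^{\alpha_i}$. Descending induction on $j$ gives
\[H_j\cdots H_p=L_1^{\alpha_j}\cdots L_1^{\alpha_p}.\]
Since $w$ has full support, $S$ is stable under $M^\sss\prod_\alpha L_1^\alpha$.
This group is $L_1$, by Lemmas \ref{l:L} and \ref{l:rank1}(ii).

It remains to show that $\rho(n)\in\rho(S)$. This is clear if $\fg$ is not
Hermitian. Otherwise put $k=k(w)$ and apply Lemma \ref{l:rank1}. In the non-tube
case, $\rho(S)=[-k,k]$. In the tube case, $\rho(S)=\{-k,-k+2,\dots,k\}$, and
$\rho(n)\in k+2\Z$ because $\rho(L)=2\Z$.
\end{proof}

\begin{proposition}\label{p:Gauss}
Every noncentral element of $D$ is conjugate to an element of $N^-RN$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l:support} and \ref{l:product}, we may assume that our element
$g$ satisfies
\[n_g=n_{u_1}\cdots n_{u_p}\,t,\qquad 1\ne u_j\in N^{-\alpha_j},\quad t\in R,\]
where the word $s_{\alpha_1}\cdots s_{\alpha_p}$ is reduced.
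Put $v=u_1\cdots u_p\in N^-$. Recall that $NnN\cdot Nn'N=Nnn'N$ whenever
$n,n'\in\Nm$ represent elements of $W$ whose lengths add.
Hence $v\in Nn_{u_1}\cdots n_{u_p}N$, and $g\in NvNtN=NvtN$.
Conjugating by an element of $N$, we move $g$ into $vtN$.
\end{proof}

\subsec{}\label{ss:class}
Fix $a=\exp H$, where $H\in\fa$ is defined by $\alpha(H)=1$ for all
$\alpha\in\Delta$. Let $C_M$ be the Coxeter class of $M^\sss$ (Appendix
\ref{s:Goto}), and let $C_a$ be the conjugacy class of $G$ that contains $C_Ma$.
The longest element of $W$ sends $a$ to $a^{-1}$, and $C_M$ is stable under
automorphisms of $M^\sss$ and under inversion. Hence $C_a=C_a^{-1}$.

\begin{proposition}\label{p:commutator}
Every element of $N^-RN$ is a commutator, and
$N^-M^\sss N\subseteq C_aC_a^{-1}$.
\end{proposition}

\begin{proof}
If $x\in Ma$, then $\Ad x$ has no eigenvalue of absolute value $1$ on $\fn$ or
on $\fn^-$. Induction along the lower central series shows that all elements of
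$N^-x$ are conjugate to $x$, and all elements of $x^{-1}N$ are conjugate to
$x^{-1}$.

Consider an element $vm\varepsilon u$ with $v\in N^-$, $m\in M^\sss$,
$\varepsilon\in E$, $u\in N$. By Theorem \ref{t:Goto}, $m=c_1c_2^{-1}$ with
$c_1,c_2\in C_M$. Write $\varepsilon=yxy^{-1}x^{-1}$ as in Lemma \ref{l:E},
taking $x=y=1$ if $\varepsilon=1$. Put
\[x_1=c_1\cdot yxy^{-1}\cdot a,\qquad x_2=c_2\cdot x\cdot a .\]
Since $x$, $y$, and $a$ centralize $M^\sss$, and $a$ centralizes $M$, the
elements $x_1,x_2\in Ma$ are conjugate, and $x_1x_2^{-1}=m\varepsilon$. Thus
\[vm\varepsilon u=(vx_1)(x_2^{-1}u)\]
is the product of a conjugate of $x_2$ and a conjugate of $x_2^{-1}$.
Such a product is a commutator. If $\varepsilon=1$, then $x_2\in C_a$.
\end{proof}

\subsec{\it Proof of Theorem \ref{t:main}}
The compact case is Theorem \ref{t:Goto}, so let $\fg$ be noncompact.
By Propositions \ref{p:Gauss} and \ref{p:commutator}, every noncentral element
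of $D$ is a commutator. A central element $z$ lies in $M$, so $k(z)=0$.
Thus $z\in D$ if and only if $\rho(z)=0$, that is, $z\in[K,K]$. In this case $z$
is a commutator in $[K,K]$ by Theorem \ref{t:Goto}. This proves (i) and the
sufficiency in (ii). The necessity is Proposition \ref{p:necessary}.\qed

\section{Groups in which every element is a commutator}\label{s:Ore}

\begin{lemma}\label{l:shift}
Let $\fg$ be simple and noncompact, and let $G$ be simply connected.
For every $g\in G$ there is $z\in Z(G)$ such that $gz$ has a conjugate in $D$.
\end{lemma}

\begin{proof}
We may assume that $\fg$ is Hermitian and $g$ is not central. After conjugation,
$g\notin P_\sigma$, so that $k=k(g)\ge1$. For central $z$ we have $k(gz)=k$ and
$\rho(n_{gz})=\rho(n_g)+\rho(z)$. By \ref{ss:sl2} and the normalization of
$\rho$, we have $4\Z\subseteq\rho(\Pi)$.

In the tube case, $\rho(n_g)\in k+2\Z$ by Lemma \ref{l:rank1}. So we can achieve
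$\rho(n_{gz})\in\{k,k-2\}$. In the non-tube case, the subgroup
$\rho(Z(G))\subset\R$ strictly contains $4\Z$ by Lemma \ref{l:Kac}(iii).
Hence it meets every closed interval of length $2$, and we can achieve
$|\rho(n_{gz})|\le1$.
\end{proof}

\subsec{\it Proof of Theorem \ref{t:Ore}}\label{ss:proof-Ore}
Now $\fg$ is any semisimple algebra. Write $G=\wt G/\Gamma$, where $\wt G$ is
simply connected, and let $\wt K$ be the preimage of $K$. Suppose that $\fg$ has
$d$ Hermitian simple ideals. Their homomorphisms $\rho$ define a homomorphism
$\rho\colon\wt K\to\R^d$ with kernel $[\wt K,\wt K]$. Since
$Z(G)=Z(\wt G)/\Gamma$, the condition $Z(G)\subseteq[K,K]$ is equivalent to
\begin{equation}\label{e:criterion}
\rho(\Gamma)=\rho\big(Z(\wt G)\big).
\end{equation}

Assume that every central element of $G$ is a commutator. Then every coset
$z\Gamma\subseteq Z(\wt G)$ contains a commutator of $\wt G$. By Theorem
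\ref{t:main}, $\rho$ vanishes on central commutators, and \eqref{e:criterion}
follows.

Conversely, assume \eqref{e:criterion}, and let $g\in\wt G$. By Lemma
\ref{l:shift} and Theorem \ref{t:main}, applied to each simple factor, $gz$ is a
commutator for some $z\in Z(\wt G)$. Choose $\gamma\in\Gamma$ with
$\rho(\gamma)=\rho(z)$. The criterion of Theorem \ref{t:main} is not affected by
multiplication by a central element of $\ker\rho$. Hence $g\gamma$ is a
commutator, and so is the image of $g$ in $G$.\qed

\subsec{\it Proof of Theorem \ref{t:Thompson}}
The group $G$ is a product of simple groups, so we may assume that $\fg$ is
simple. By Theorem \ref{t:Goto}, we may assume that $\fg$ is noncompact.
Let $C$ be the image in $G$ of the class $C_a\subset\wt G$ of \ref{ss:class}.
Then $C=C^{-1}$, and hence $1\in C\cdot C$. By Lemma \ref{l:shift} and
Proposition \ref{p:Gauss}, an element $g\ne1$ of $G$ has a lift that is
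conjugate to an element of $N^-M^\sss EN$. The central subgroup $E$ has trivial
image in $G$, so $g\in C\cdot C$ by Proposition \ref{p:commutator}.\qed

\begin{corollary}\label{c:lattice}
Let $\GG$ be a connected semisimple $\R$-group. Let $\omega_1,\dots,\omega_d$ be
the fundamental weights marked, as in \ref{ss:Kac}, by those Kac labelings of
its simple factors that are supported at two vertices. Then $\GG(\R)^0$ consists
of commutators if and only if $X_0^\vee$ and $P_0^\vee$ have the same image
under the map $(\omega_1,\dots,\omega_d)\colon P_0^\vee\to\Q^d$.
\end{corollary}

\begin{proof}
By \ref{ss:pi1} and Lemma \ref{l:Kac}(ii), this is condition
\eqref{e:criterion}.
\end{proof}

\section{Brackets in a real semisimple Lie algebra}\label{s:Lie}

Let $\fg$ be simple. We denote by $\pi\colon\fg\to\bar\fl$ the projection with
kernel $\fn^-\oplus\fm^\sss\oplus\fn$, and by $\pi_\alpha$ its components with
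respect to \eqref{e:lbar}.

\begin{proposition}\label{p:Lie-Gauss}
Let $\fg$ be noncompact and not Hermitian of non-tube type. Then
$\pi(\Ad(G)X)=\bar\fl$ for every nonzero $X\in\fg$.
\end{proposition}

\begin{proof}
By \ref{ss:special}, the hypothesis says that no $\fg^\alpha$ is $\fsu(n,1)$
with $n\ge2$. We argue by induction on $r$. Fix $t=(t_\beta)\in\bar\fl$.
Let $\alpha$ be an end vertex of the Dynkin diagram of $\Delta$, and let
$\lambda\in\{\alpha,2\alpha\}$ be its longest multiple that is a root.

The orbit of $X$ spans $\fg$, so we may assume that the component
$X_{-\lambda}\in\fg_{-\lambda}$ is nonzero. For $U\in\fg_\lambda$, applying
$\Ad\exp U$ does not change this component, and
\[\pi\big(\Ad(\exp U)X\big)=\pi(X)+\pi[U,X_{-\lambda}].\]
The linear map $U\mapsto\pi[U,X_{-\lambda}]$ has image $\bar\fl^\alpha$.
Indeed, if $\dim\bar\fl^\alpha=1$, take $U=\theta X_{-\lambda}$; otherwise
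$\fg^\alpha\simeq\fsl_2(\C)$, and the assertion is clear. We may therefore
assume that $\pi_\alpha(X)=t_\alpha$ and $X_{-\lambda}\ne0$. The map
$\varphi\colon h\mapsto\pi_\alpha(\Ad(h)X)$ is then a submersion at $h=1$.
If $r=1$, we are done.

Let $r>1$, and let $\fg'$ be the subalgebra generated by the $\fg^\beta$ with
$\beta\ne\alpha$. It is simple of real rank $r-1$ and satisfies our hypothesis.
Let $\fz$ be the center of the Levi subalgebra $\fl+\fg'$. Then
$\ker\pi_\alpha=\fz^\perp$.

We claim that for some $h\in\varphi^{-1}(t_\alpha)$ the orthogonal projection of
$\Ad(h)X$ to $\fg'$ is nonzero. Suppose not. Differentiating at $h=1$, we see
that $[Y,X]\perp\fz$ implies $[Y,X]\perp\fg'$ for all $Y\in\fg$. By invariance
of the Killing form, $[X,\fg']\subseteq[X,\fz]$. Hence the centralizer of $X$ in
$\fg'\oplus\fz$ projects onto $\fg'$, and therefore contains
$[\fg',\fg']=\fg'$. But if $\beta\in\Delta$ is adjacent to $\alpha$, then
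$\beta^\vee\in\fg'$ and $[\beta^\vee,X_{-\lambda}]\ne0$. This contradiction
proves the claim.

We may thus assume that $\pi_\alpha(X)=t_\alpha$ and that the projection
$X'\in\fg'$ of $X$ is nonzero. The difference $X-X'$ is the sum of an element of
$\fl$ centralizing $\fg'$ and of elements of the two nilpotent radicals
associated with $\fl+\fg'$. So for $h$ in the connected subgroup with Lie
algebra $\fg'$ we have
\[\pi(\Ad(h)X)=\pi(X-X')+\pi(\Ad(h)X').\]
By induction, the last term takes all values in
$\bigoplus_{\beta\ne\alpha}\bar\fl^\beta$. Hence $t$ is attained.
\end{proof}

\subsec{}\label{ss:KW}
Let $\fg$ be Hermitian, and let $\zeta$ be an element of the center of $\fk$
with $(\ad\zeta)^2=-1$ on $\fp$. We recall some facts from the theory of the
Cayley transform \cite{KW}. Let $\lambda_1,\dots,\lambda_r$ be the longest
positive restricted roots. The element $\sum\lambda_j^\vee$ defines a grading
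$\fg=\bigoplus_{|i|\le2}\fg(i)$. There are normalized vectors
$e_j\in\fg_{\lambda_j}$, generating commuting $\fsl_2$-triples, such that
\[\zeta=\zeta_0+e+\theta e,\qquad e=\tfrac12\sum e_j\in\fg(2),\]
where $\zeta_0\in\fm$ centralizes $\fg(0)$ and $\fg(\pm2)$. The element
$\zeta_0$ is nonzero exactly in the non-tube case.

\begin{proposition}\label{p:cone}
Let $\fg$ be Hermitian of non-tube type. Then no element of some open cone
containing $\zeta$ is a bracket.
\end{proposition}

\begin{proof}
Consider the $G$-invariant closed convex cone
\[\Cm=\{Y\in\fg\mid b(\zeta,\Ad(g)Y)\ge0\ \text{ for all }g\in G\}.\]
It contains no line, because $\Cm\cap-\Cm$ is an ideal orthogonal to $\zeta$.
So for $0\ne Y\in\Cm$, the average of $Y$ over the compact group $\Ad K$ is
nonzero. This average is a multiple of $\zeta$, whence $b(\zeta,Y)>0$. Thus
\[\Cm^*=\{X\in\fg\mid b(X,Y)>0\ \text{ for all }0\ne Y\in\Cm\}\]
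is an open cone containing $\zeta$.

We show that $\zeta_0\in\Cm$. By the Iwasawa decomposition and \ref{ss:KW},
every conjugate of $\zeta_0$ is $K$-conjugate to
\[\Ad(\exp U)\zeta_0=\zeta_0+V+\tfrac12[U,V],\qquad
U\in\fg(1),\quad V=[U,\zeta_0].\]
The component of degree $1$ of the equality $[\zeta,U+\theta U]=0$ reads
$[e,\theta U]=V$. Hence $[\theta e,U]=\theta V$, and
\[b\big(\zeta,\Ad(\exp U)\zeta_0\big)
=b(\zeta_0,\zeta_0)+\tfrac12b(\theta e,[U,V])
=b(\zeta_0,\zeta_0)+\tfrac12b(\theta V,V)>0 .\]

Next we show that every $X_1\in\fg$ commutes with a nonzero element of $\Cm$.
By the real Jordan decomposition, $X_1=H+X'$, where $[H,X']=0$, the element $H$
is conjugate to an element of $\fa$, and $\ad X'$ has purely imaginary spectrum.
We may assume that $H\in\fa$. The cone $\Cm\cap\ker\ad H$ contains
$\zeta_0\ne0$, and it is stable under $\exp(t\ad X')$, $t\in\R$. Its set of rays
is homeomorphic to a compact convex set. By Brouwer's theorem each map
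$\exp(2^{-j}\ad X')$ fixes a ray, and by compactness some ray $\R_{>0}Y$ is
fixed by the whole flow. Then $Y$ is an eigenvector of $\ad X'$ with a real
eigenvalue, which must be $0$. Thus $[X_1,Y]=0$.

It follows that $b([X_1,X_2],Y)=0$ for all $X_2\in\fg$. Hence
$[X_1,X_2]\notin\Cm^*$.
\end{proof}

\subsec{\it Proof of Theorem \ref{t:Lie}}
We may assume that $\fg$ is simple. If it is Hermitian of non-tube type, apply
Proposition \ref{p:cone}. Otherwise let $X\in\fg$. By Proposition
\ref{p:Lie-Gauss}, we may assume that $X\in\fn^-\oplus\fm^\sss\oplus\fn$; in the
compact case this holds trivially.

Let $\mathfrak t$ be a Cartan subalgebra of $\fm^\sss$. By Kostant's convexity
theorem \cite{Kostant}, the orthogonal projection to $\mathfrak t$ of an adjoint
orbit of $M^\sss$ is the convex hull of an orbit of its Weyl group, and so
contains $0$. After conjugation by $M^\sss$, the element $X$ is therefore
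orthogonal to the Cartan subalgebra $\fh$ of $\fg$ spanned by $\mathfrak t$ and
the center of $\fl$. For regular $H\in\fh$ we have $\fh^\perp=[H,\fg]$, so $X$ is
a bracket.\qed

\section{Examples}\label{s:examples}

\subsec{}
Let $\fg$ be Hermitian, and let $\GG=\GG^\ssc/C$, where $C$ is a subgroup of the
center $Z^\ssc$ of $\GG^\ssc$. By Corollary \ref{c:lattice}, the group
$\GG(\R)^0$ consists of commutators if and only if $\omega(C)=\omega(Z^\ssc)$,
where $\omega$ is regarded as a character of $Z^\ssc$. This gives the following
table.

\medskip
\begin{center}
\begin{tabular}{l|l}
$\fg$ & $\GG(\R)^0$ consists of commutators if and only if\\ \hline
$\fsu(p,q)$ & $\operatorname{lcm}\big(\#C,\gcd(p,q)\big)=p+q$\\
$\fsp_{2r}(\R)$ & $r$ is even, or $C=Z^\ssc$\\
$\fso(2,n)$, $n\ge3$ odd & (always)\\
$\fso(2,n)$, $n\ge4$ even & $C$ acts nontrivially in the vector representation\\
$\fso^*(2n)$, $n\ge4$ even & $\omega(C)\ne\{1\}$, $\omega$ being a half-spin weight\\
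$\fso^*(2n)$, $n\ge3$ odd & $C=Z^\ssc$\\
$\mathfrak e_{6(-14)}$, $\mathfrak e_{7(-25)}$ & $C=Z^\ssc$
\end{tabular}
\end{center}
\medskip

For all other simple algebras, Theorem \ref{t:Ore} applies to every connected
group. For instance, the nonlinear double covers of $\SL_n(\R)$, $n\ge3$, and of
the split group of type $\mathsf E_8$ consist of commutators.

\subsec{}\label{ss:circle}
Let $\fg$ be Hermitian and $G$ simply connected. We determine when
$g_t=\exp t\zeta$ is a commutator, with $\zeta$ as in \ref{ss:KW}.
Since $g_t$ is central in $K$ and $G=KP_\sigma$, the function $f$ is constant on
the conjugacy class of $g_t$.

Choose the sign of $\rho$ so that $d\rho$ is a positive multiple of
$b(\zeta,\cdot\,)$. The summands $\zeta_0$ and $\frac12(e_j+\theta e_j)$ of
$\zeta$ commute and are pairwise orthogonal. Hence $\rho(s(e_j))=1$, and the
number $c=d\rho(\zeta_0)$ is zero in the tube case and positive in the non-tube
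case. From \eqref{e:rotation} we obtain
\[f(g_t)=2r\lfloor t/2\pi\rfloor+ct .\]
By Theorem \ref{t:main}, in the tube case $g_t$ is a commutator if and only if
$|t|<2\pi$. In the non-tube case it is a commutator only for $t=0$.

\subsec{}
For $\fsu(p,q)$ with $p\ne q$, the failure of surjectivity in Theorem
\ref{t:Lie} can be seen directly. Let $h$ be the invariant Hermitian form.
The generalized eigenspaces of $X_1\in\fsu(p,q)$ whose eigenvalues are not
purely imaginary span a nondegenerate subspace of signature $(n,n)$. So $X_1$
has an eigenvector $v$ with a purely imaginary eigenvalue. Then
$h([X_1,X_2]v,v)=0$ for all $X_2$. On the other hand, for
$X=i\operatorname{diag}(q\cdot1_p,\,-p\cdot1_q)$ the form
$v\mapsto -i\,h(Xv,v)$ is definite. Hence $X$ is not a bracket.

\appendix

\section{Got\^o's theorem}\label{s:Goto}

Let $H$ be a compact connected semisimple Lie group, possibly trivial.
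Let $C_H$ be the set of elements that normalize some maximal torus and act on it
as a Coxeter element of the Weyl group. We call $C_H$ the \emph{Coxeter class}.

\begin{theorem}[Got\^o \cite{Goto}]\label{t:Goto}
The set $C_H$ is a conjugacy class, stable under inversion and under all
automorphisms of $H$, and $C_HC_H^{-1}=H$. In particular, every element of $H$
is a commutator.
\end{theorem}

\begin{proof}
The stability is clear from the definition. Let $T$ be a maximal torus, and let
$c$ represent a Coxeter element of its Weyl group. Then $c$ has no nonzero fixed
vectors in the Lie algebra of $T$, so the endomorphism
$t\mapsto tct^{-1}c^{-1}$ of $T$ is surjective. It follows that all elements of
$Tc$ are conjugate to $c$. Since maximal tori are conjugate, and so are Coxeter
elements, $C_H$ is a single class. It also follows that
$T\subseteq C_HC_H^{-1}$, and every element of $H$ is conjugate to an element
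of~$T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} D.~Akhiezer, \emph{On the commutator map for real semisimple Lie
algebras}, Mosc. Math. J. \textbf{15} (2015), 609--613.

\bibitem{BT1} M.~Borovoi and D.\,A.~Timashev, \emph{Galois cohomology of real
semisimple groups via Kac labelings}, Transform. Groups \textbf{26} (2021),
433--477.

\bibitem{BT2} M.~Borovoi and D.\,A.~Timashev, \emph{Galois cohomology and
component group of a real reductive group}, Israel J. Math. (2024).

\bibitem{BrT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps
local.~I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem{BIW} M.~Burger, A.~Iozzi, and A.~Wienhard, \emph{Surface group
representations with maximal Toledo invariant}, Ann. of Math. \textbf{172}
(2010), 517--566.

\bibitem{CEG} V.~Chernousov, E.\,W.~Ellers, and N.~Gordeev, \emph{Gauss
decomposition with prescribed semisimple part: short proof}, J. Algebra
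\textbf{229} (2000), 314--332.

\bibitem{CK} J.-L.~Clerc and K.~Koufany, \emph{Primitive du cocycle de Maslov
g\'en\'eralis\'e}, Math. Ann. \textbf{337} (2007), 91--138.

\bibitem{Dj} D.\,\v Z.~Djokovi\'c, \emph{On commutators in real semisimple Lie
groups}, Osaka J. Math. \textbf{23} (1986), 223--228.

\bibitem{EHN} D.~Eisenbud, U.~Hirsch, and W.~Neumann, \emph{Transverse
foliations of Seifert bundles and self homeomorphism of the circle}, Comment.
Math. Helv. \textbf{56} (1981), 638--660.

\bibitem{EG} E.\,W.~Ellers and N.~Gordeev, \emph{On the conjectures of
J.~Thompson and O.~Ore}, Trans. Amer. Math. Soc. \textbf{350} (1998),
3657--3671.

\bibitem{GKP} N.\,L.~Gordeev, B.\,\`E.~Kunyavski\u\i, and E.\,B.~Plotkin,
\emph{Geometry of word equations in simple algebraic groups over special
fields}, Russian Math. Surveys \textbf{73} (2018), 753--796.

\bibitem{Goto} M.~Got\^o, \emph{A theorem on compact semi-simple groups},
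J. Math. Soc. Japan \textbf{1} (1949), 270--272.

\bibitem{Helgason} S.~Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces}, Academic Press, 1978.

\bibitem{Knapp} A.\,W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed.,
Birkh\"auser, 2002.

\bibitem{KW} A.~Kor\'anyi and J.\,A.~Wolf, \emph{Realization of Hermitian
symmetric spaces as generalized half-planes}, Ann. of Math. \textbf{81} (1965),
265--288.

\bibitem{Kostant} B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa
decomposition}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 413--455.

\bibitem{LOST} M.\,W.~Liebeck, E.\,A.~O'Brien, A.~Shalev, and P.\,H.~Tiep,
\emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12} (2010), 939--1008.

\bibitem{Moore} C.\,C.~Moore, \emph{Compactifications of symmetric spaces.~II},
Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem{OV} A.\,L.~Onishchik and E.\,B.~Vinberg, \emph{Lie Groups and Algebraic
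Groups}, Springer, 1990.

\bibitem{PW} S.~Pasiencier and H.-C.~Wang, \emph{Commutators in a semi-simple
Lie group}, Proc. Amer. Math. Soc. \textbf{13} (1962), 907--913.

\bibitem{PaW} J.~Paupert and P.~Will, \emph{Involution and commutator length for
complex hyperbolic isometries}, Michigan Math. J. \textbf{66} (2017), 699--744.

\bibitem{Thompson} R.\,C.~Thompson, \emph{Commutators in the special and general
linear groups}, Trans. Amer. Math. Soc. \textbf{101} (1961), 16--33.

\bibitem{Wood} J.\,W.~Wood, \emph{Bundles with totally disconnected structure
group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}
\end{document}
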